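\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ac}{\operatorname{ann.coker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title[Tangent modules and derivatives of minors]{Tangent modules of matrices over commutative rings.\\ Bounding the annihilator by differentiating minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

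\begin{document}
\begin{abstract}
Let $A$ be an $m\times n$ matrix over a commutative ring $R$, with $m\le n$. Belitskii and Kerner bounded the annihilator of its tangent module $T^1$ for the action of $GL(m,R)\times GL(n,R)$. Their upper bound, $\overline{I_m(A)}:\overline{I_{m-1}(A)}$, is proved for Noetherian rings, by the valuative criterion for integral closure and the Smith normal form.

We give a proof of a few lines that rests on the multilinearity of the determinant. It works over any commutative ring and yields the sharper bound $I_m(A):I_{m-1}(A)$. The same lemma gives the upper bounds for (skew-)symmetric and block-triangular matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
Throughout, $R$ is a commutative ring with unit. The groups $G_l=GL(m,R)$, $G_r=GL(n,R)$ and $G_{lr}=G_l\times G_r$ act on $\Mat_{m\times n}(R)$ by left and right multiplication. On square matrices $GL(m,R)$ also acts by congruence, $A\mapsto UAU^t$, and by conjugation, $A\mapsto UAU^{-1}$. These two actions are denoted $G_{congr}$ and $G_{conj}$.

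\subsection{The tangent spaces}
The tangent space $T_{(GA,A)}$ to the orbit of $A$ consists of the following matrices, where $U,V$ run over all square matrices of the appropriate sizes:
\[
\begin{array}{c|c|c|c|c}
G_r&G_l&G_{lr}&G_{congr}&G_{conj}\\ \hline
AV&UA&UA+AV&UA+AU^t&UA-AU
\end{array}
\]
Let $\Sigma\ni A$ be the module of matrices within which $A$ is deformed. Put
\[
T^1_{(\Sigma,G,A)}=\Sigma/T_{(GA,A)},\qquad \fa_G(A)=\ann T^1_{(\Sigma,G,A)}.
\]
We abbreviate $\fa_{G_r}$ to $\fa_r$, and similarly for the other groups. These ideals govern the finite determinacy of $A$, and estimating them is the subject of the paper \cite{BK} of Belitskii and Kerner.

\subsection{Contents of the paper}
Our aim is a short proof of the main theorem of that paper, \cite[Theorem 2.2]{BK}. Its substantial part is the upper bound on $\fa_{lr}(A)$. For square matrices our argument reduces to the identity
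\begin{equation}\label{eq.trace}
\tr\big(\adj(A)(UA+AV)\big)=\det(A)\,(\tr U+\tr V).
\end{equation}
Indeed, if $f\in\fa_{lr}(A)$ then we can make $UA+AV$ equal to $f$ in any chosen position and to zero elsewhere. So $f$ times any cofactor lies in $(\det A)$. The left side of \eqref{eq.trace} is a derivative of the determinant. In the general case we differentiate a minor instead.

The results are stated in \S\ref{sec.results}. They include the companion theorems of \cite{BK}, and corrections to two side assertions that fail in the generality stated there. Section \ref{sec.prep} contains the lemmas, and \S\ref{sec.proofs} the proofs. For the main theorem only \S\ref{sec.minors}, \S\ref{sec.closure} and \S\ref{sec.mainproof} are needed. No result of \cite{BK} is used.

\section{The main results}\label{sec.results}

\subsection{Notations and conventions}
The ideal generated by the $j\times j$ minors of $A$ is $I_j(A)$, with $I_0(A)=R$. The annihilator of $\coker(A)=R^m/\im(A)$ is $\ac(A)$. We write $I:J=\{f\mid fJ\subseteq I\}$. The integral closure $\overline I$ consists of the elements $f$ that satisfy an equation $f^d+c_1f^{d-1}+\dots+c_d=0$ with $c_i\in I^i$. The standard basis vectors are $e_i$, the matrix units are $E_{pq}=e_pe_q^t$, and $\one$ is the identity matrix.

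\subsection{The actions of $G_r$, $G_l$, $G_{lr}$}

\begin{Theorem}\label{thm.main}
Let $A\in\Sigma=\Mat_{m\times n}(R)$, where $m\le n$.
\begin{enumerate}[\rm 1.]
\item $T^1_{(\Sigma,G_r,A)}\cong\coker(A)^{\oplus n}$, so $\fa_r(A)=\ac(A)$.
\item $T^1_{(\Sigma,G_l,A)}\cong\coker(A^t)^{\oplus m}$, so $\fa_l(A)=\ac(A^t)$. If $R$ is a domain, or if $I_m(A)$ contains a non-zero-divisor, then this ideal is zero for $m<n$ and equals $\ac(A)$ for $m=n$. For $m<n$ it also suffices that $R$ be reduced.
\item For every $1\le j\le m$,
\[
\ac(A)\subseteq\fa_{lr}(A)\subseteq I_j(A):I_{j-1}(A).
\]
Consequently $\overline{\fa_{lr}(A)}\subseteq\overline{I_m(A)}:\overline{I_{m-1}(A)}$.
\end{enumerate}
\end{Theorem}

The last inclusion is the upper bound of \cite{BK}, proved there for Noetherian $R$ and $I_{m-1}(A)\ne0$. The remark after that proof, in \cite[\S4.1.1]{BK}, raises the possible improvement $\fa_{lr}(A)\subseteq\overline{I_m(A):I_{m-1}(A)}$. Part 3 establishes it, even without the integral closure.

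\subsection{The action of $G_{congr}$}
The next statement corresponds to \cite[Theorem 2.4]{BK}. Of the characteristic zero setting of that paper we retain only that $2$ is a unit.

\begin{Theorem}\label{thm.congr}
Suppose $2$ is invertible in $R$ and $m>1$. Let $A\in\Sigma\subseteq\Mat_{m\times m}(R)$.
\begin{enumerate}[\rm 1.]
\item If $\Sigma=\Mat_{m\times m}(R)$ then every element of $\fa_{congr}(A)$ is nilpotent. Hence this ideal is zero if $R$ is reduced, and lies in $\fm^\infty=\bigcap_k\fm^k$ if $(R,\fm)$ is local with reduced completion.
\item If $\Sigma$ is the module of symmetric matrices, or of skew-symmetric matrices with $m$ even, then
\[
\ac(A)\subseteq\fa_{congr}(A)\subseteq I_m(A):I_{m-1}(A).
\]
\item If $\Sigma$ is the module of skew-symmetric matrices with $m$ odd, then
\[
\Pf_{m-1}(A)\subseteq\fa_{congr}(A)\subseteq I_{m-1}(A):I_{m-2}(A).
\]
\end{enumerate}
\end{Theorem}

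Here $\Pf_{m-1}(A)$ is generated by the Pfaffians of the principal submatrices of size $m-1$. The upper bounds of \cite{BK} follow, since $I:J\subseteq\overline I:\overline J$ by Lemma \ref{lem.closure}.

\subsection{Upper-block-triangular matrices and conjugation}
Fix decompositions $m=m_1+\dots+m_k$ and $n=n_1+\dots+n_k$ into positive integers. The groups $G^{up}_r$, $G^{up}_{lr}$ and their tangent spaces are obtained by requiring $U,V$ to be upper-block-triangular. Write $A_{qq}$ for the diagonal blocks of $A$, and $A_{[q]}$ for the submatrix in the first $q$ block rows and block columns. The following corresponds to \cite[Theorems 2.6 and 2.7(1)]{BK}.

\begin{Proposition}\label{prop.up}
{\rm 1.} Let $\Sigma$ be the module of upper-block-triangular matrices and $A\in\Sigma$. Then
\[
\prod_q\ac(A_{qq})\subseteq\fa^{up}_r(A)=\bigcap_q\ac(A_{[q]})\subseteq\bigcap_q\ac(A_{qq}),
\]
and $\fa^{up}_r(A)\subseteq\fa^{up}_{lr}(A)\subseteq I_j(A_{qq}):I_{j-1}(A_{qq})$ whenever $1\le j\le\min(m_q,n_q)$.

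{\rm 2.} For $A\in\Sigma=\Mat_{m\times m}(R)$ one has $\fa_{conj}(A)=0$.
\end{Proposition}

\subsection{Remarks on the hypotheses}
Two assertions of \cite{BK} are false as printed, so we prove them in corrected form.
\begin{enumerate}[i.]
\item Theorem 2.2(2) there claims, for all $R$ and $A$, that $\fa_l(A)=0$ if $m<n$ and $\fa_l(A)=\ac(A)$ if $m=n$.
\item Theorem 2.4(1) there claims $\fa_{congr}(A)\subseteq\fm^\infty$ with no reducedness assumption.
\end{enumerate}
Example \ref{ex.counter} refutes these claims over a complete Noetherian local ring of dimension one. That $\ac(A)$ and $\ac(A^t)$ can differ for a square matrix was already observed in \cite[\S3.6]{Ker}. Note also that the upper bound of \cite{BK} for $G^{up}_{lr}$ tacitly uses $m_q\le n_q$. It follows from Proposition \ref{prop.up} with $j=m_q$.

\subsection{Relation to earlier work}
In \cite{BK} the upper bounds are obtained by mapping $R$ to discrete valuation rings. There the matrix is brought to its Smith form, or to a (skew-)symmetric canonical form. One returns to $R$ through the valuative criterion \cite[Theorem 6.8.3]{HS}, and this step brings in both the Noetherian hypothesis and the integral closures. The proof below has none of these steps.

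We know of no other earlier proof. The sequels \cite{BK2}, \cite{Ker} treat groups that include ring automorphisms, by localizing at primes, and their upper bounds are saturations. For such groups \cite{GP} and \cite{Sv} use the invariance of determinantal ideals to find their heights when $A$ is finitely determined.

Our ingredients are classical. Identity \eqref{eq.trace} is built into the Gulliksen--Neg\aa rd complex \cite{GN}, which Goryunov and Mond \cite{GM} applied to Tjurina numbers of square matrices. Lemma \ref{lem.minors}(1) is the infinitesimal form of the invariance of Fitting ideals; a related statement for derivations is \cite[Theorem 4.1]{IM}. The inclusion $\ac(A)\,I_{j-1}(A)\subseteq I_j(A)$ is \cite[Proposition 20.7]{Eis}. What we add is that testing the infinitesimal invariance on the matrices $fE_{pq}$ extends this inclusion from $\ac(A)$ to $\fa_{lr}(A)$. We also give a different treatment of skew-symmetric matrices of odd size.

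Several steps were already elementary in \cite{BK}, and we keep their ideas: the splitting into columns, the lower bounds by $\ac$, the passage to diagonal blocks, the kernel element in the proof of Theorem \ref{thm.congr}(1), and the use of the trace for conjugation.

\section{Background and preparations}\label{sec.prep}

\subsection{Derivatives of minors}\label{sec.minors}
Fix a matrix $A$ of any size $m\times n$, and let $1\le j\le\min(m,n)$. Regard a $j\times j$ minor $\Delta$ as a function of the matrix, and let $d\Delta(B)$ be the coefficient of $t$ in $\Delta(A+tB)$. It is $R$-linear in $B$.

\begin{Lemma}\label{lem.minors}
{\rm 1.} $d\Delta(UA+AV)\in I_j(A)$ for all $U,V$.

{\rm 2.} Every $(j-1)\times(j-1)$ minor of $A$ equals $\pm d\Delta(E_{pq})$ for some $\Delta,p,q$.
\end{Lemma}
\begin{proof}
1. By multilinearity, $d\Delta(B)$ is the sum of the $j$ determinants obtained from $\Delta(A)$ by taking one of the rows from $B$ instead of $A$. Each row of $UA$ is a linear combination of rows of $A$. So for $B=UA$ each of these determinants is a linear combination of $j\times j$ minors of $A$. For $B=AV$ argue with columns.

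2. Choose a row $p$ and a column $q$ not used by the given minor, and adjoin them to form $\Delta$. Then $d\Delta(E_{pq})$ is the cofactor of the position $(p,q)$ in $\Delta(A)$.
\end{proof}

\subsection{Integral closure of ideals}\label{sec.closure}
The following standard fact (cf.\ \cite[Remark 1.3.2]{HS}) serves only to put our bounds in the form used in \cite{BK}.

\begin{Lemma}\label{lem.closure}
If $KJ\subseteq I$ then $\overline K\subseteq\overline I:\overline J$.
\end{Lemma}
\begin{proof}
Let $f\in\overline K$ and $g\in\overline J$. The elements $fs$ and $gt$ of $R[s,t]$ are integral over the subring $\bigoplus_{a,b\ge0}K^aJ^bs^at^b$. Hence $fgst$ satisfies a monic equation over this subring, say of degree $d$. The coefficient of $s^dt^d$ in it reads $(fg)^d+\sum_{i=1}^dc_i(fg)^{d-i}=0$, with $c_i\in K^iJ^i\subseteq I^i$.
\end{proof}

\subsection{Skew-symmetric matrices of odd size}
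This subsection is needed only for Theorem \ref{thm.congr}(3), and $2$ is assumed invertible. The first lemma is the ``braid lemma'', familiar from the uniqueness of the Levi-Civita connection.

\begin{Lemma}\label{lem.braid}
Let $\tau(a,b,c)$ take values in an $R$-module. If $\tau$ is skew-symmetric in its first two arguments and symmetric in its last two, then $\tau=0$.
\end{Lemma}
\begin{proof}
We have $\tau(a,b,c)=-\tau(b,a,c)=-\tau(b,c,a)$. Three such cyclic shifts give $\tau=-\tau$.
\end{proof}

Let $A$ be skew-symmetric of odd size $m$. For $v\in R^m$ put $X_v=\left(\begin{smallmatrix}A&v\\-v^t&0\end{smallmatrix}\right)$. Then $\Pf(X_v)=\sum_ip_iv_i$, where $p_i$ is, up to sign, the Pfaffian of $A$ with row and column $i$ deleted. The following relations are also classical, cf.\ \cite{BE}.

\begin{Lemma}\label{lem.pf}
$p_ce_b-p_be_c\in\im(A)$ for all $b,c$.
\end{Lemma}
\begin{proof}
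For a skew-symmetric $X=(x_{ij})$ of even size, let $(P_{ij})$ be the skew-symmetric matrix with $P_{ij}=\partial\Pf/\partial x_{ij}$ for $i<j$. Put $g=\one+sE_{bl}$ in $\Pf(gXg^t)=\det(g)\Pf(X)$. The coefficient of $s$ gives the usual expansion
\[
\textstyle\sum_jx_{lj}P_{bj}=\delta_{lb}\Pf(X).
\]
For $X=X_{e_c}$ we have $\Pf(X)=p_c$ and $P_{b,m+1}=p_b$. So for $l\le m$ the expansion reads $\sum_{j\le m}a_{lj}P_{bj}=\delta_{lb}p_c-\delta_{lc}p_b$.
\end{proof}

\section{Proofs, examples and corollaries}\label{sec.proofs}

\subsection{The case of $G_r$, $G_l$, $G_{lr}$}

\subsubsection{Proof of Theorem \ref{thm.main}}\label{sec.mainproof}
We treat part 2 last.

{\bf 1.} A matrix has the form $AV$ exactly when each of its $n$ columns lies in $\im(A)$.

{\bf 3.} The lower bound follows from part 1, since $T_{(G_rA,A)}\subseteq T_{(G_{lr}A,A)}$. Let $f\in\fa_{lr}(A)$. Then each $fE_{pq}$ has the form $UA+AV$. By Lemma \ref{lem.minors}(1), for every $j\times j$ minor $\Delta$,
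\[
f\cdot d\Delta(E_{pq})=d\Delta(UA+AV)\in I_j(A).
\]
By Lemma \ref{lem.minors}(2) this gives $fI_{j-1}(A)\subseteq I_j(A)$. The statement on integral closures follows from the case $j=m$ and Lemma \ref{lem.closure}.

{\bf 2.} The first assertion is proved as in part 1, with rows in place of columns. Thus $f\in\fa_l(A)$ if and only if $CA=f\one$ for some $C$.

Let $m<n$. Pad $A$ with zero rows and $C$ with zero columns, to get $n\times n$ matrices with $C'A'=f\one$. Taking determinants gives $f^n=0$. Moreover $f\in\fa_{lr}(A')$, so part 3 gives $fI_m(A)\subseteq I_{m+1}(A')=0$. Each of the stated hypotheses now forces $f=0$.

Let $m=n$. We compare the equation $CA=f\one$ with the equation $AC=f\one$, which describes $\ac(A)$. If $\det A$ is a non-zero-divisor then $A$ can be cancelled on either side, by means of $\adj(A)$. So the two equations are equivalent, because $A(CA-f\one)=(AC-f\one)A$. If $R$ is a domain and $\det A=0$, then either equation gives $f^m=0$, and both ideals vanish. \qed

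\subsubsection{Applications to finite determinacy}
Let $(R,\fm)$ be local. Let $\ord_G(A)$ be the least $k$ with $A+\Mat_{m\times n}(\fm^{k+1})\subseteq GA$, and let $ll(J)$ be the least $N$ with $\fm^N\subseteq J$. Each is $\infty$ if no such integer exists. In \cite[Proposition 2.3]{BK} bounds on $\ord_G(A)$ are deduced from a general linearization theorem. They too can be obtained directly.

\begin{Corollary}\label{cor.det}
For any local ring and $1\le j\le m\le n$,
\[
ll\big(I_j(A):I_{j-1}(A)\big)-1\le\ord_{G_{lr}}(A)\le\ord_{G_r}(A)\le ll\big(\ann(R^m/\fm\im(A))\big)-1.
\]
\end{Corollary}
\begin{proof}
Let $k=\ord_{G_{lr}}(A)<\infty$ and $f\in\fm^{k+1}$. Then $A+fE_{pq}$ is equivalent to $A$, so it has the same ideal $I_j$. A minor has degree at most one in each entry, so
\[
f\cdot d\Delta(E_{pq})=\Delta(A+fE_{pq})-\Delta(A)\in I_j(A).
\]
Lemma \ref{lem.minors}(2) gives the first inequality. The second holds because $G_r\subseteq G_{lr}$. Finally, if $\fm^NR^m\subseteq\fm\im(A)$, then any $B\in\Mat_{m\times n}(\fm^N)$ equals $AV$ with $V\in\Mat_{n\times n}(\fm)$. Thus $A+B=A(\one+V)\in G_rA$.
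\end{proof}

\begin{Example}
Take $A=\left(\begin{smallmatrix}x^5&0&y^3\\0&y^4&x^3\end{smallmatrix}\right)$ over $\mathbb C[[x,y]]$. In \cite[\S4.1.2]{BK} the bounds for this matrix are $\fa_{lr}(A)\subseteq\fm^5$ and $\ord_{G_{lr}}(A)\ge4$. Theorem \ref{thm.main} gives
\[
\fa_{lr}(A)\subseteq(x^8,x^5y^4,y^7):(x^3,y^3)=(x^8,x^5y,x^2y^4,y^7).
\]
This ideal does not contain $x^7$, so $\ord_{G_{lr}}(A)\ge7$ by Corollary \ref{cor.det}.
\end{Example}

\subsection{(Skew-)symmetric matrices and congruence}

\subsubsection{Proof of Theorem \ref{thm.congr}}
{\bf 1.} Consider the endomorphism $L_A(U)=UA+AU^t$ of the free module $\Mat_{m\times m}(R)$. Its determinant is an integer polynomial in the entries of $A$. Suppose $A=S+K$ is real, with $S$ symmetric and invertible and $K\ne0$ skew-symmetric. Then
\[
L_A(KS^{-1})=KS^{-1}(S+K)-(S+K)S^{-1}K=0.
\]
Such matrices are dense, so the polynomial is zero. Over $R$, if $f\in\fa_{congr}(A)$ then $L_A\circ N=f\cdot\mathrm{id}$ for some endomorphism $N$. Taking determinants gives $f^{m^2}=0$.

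\smallskip
In parts 2 and 3 write $A^t=\sigma A$, with $\sigma=\pm1$. Putting $W=U^t$, we see that the tangent space consists of the matrices
\begin{equation}\label{eq.tangent}
AW+\sigma(AW)^t .
\end{equation}
It lies in $T_{(G_{lr}A,A)}$. So Lemma \ref{lem.minors}(1) gives, for each $j\times j$ minor $\Delta$,
\begin{equation}\label{eq.test}
f\cdot d\Delta(E_{pq}+\sigma E_{qp})\in I_j(A)\qquad\text{for all }f\in\fa_{congr}(A).
\end{equation}

{\bf 2.} Let $f\in\ac(A)$ and $B\in\Sigma$. Choose $W$ with $AW=fB/2$. Then \eqref{eq.tangent} equals $fB$, which proves the lower bound.

The cofactors of $A$ satisfy $c_{qp}=\sigma^{m-1}c_{pq}=\sigma c_{pq}$. So \eqref{eq.test} for $\Delta=\det$ reads $2fc_{pq}\in I_m(A)$, which is the upper bound.

{\bf 3.} By \eqref{eq.tangent} the tangent space contains $ue_a^t-e_au^t$ for every $u\in\im(A)$. Let $\tau(a,b,c)$ be the class of $p_c(E_{ba}-E_{ab})$ in $T^1_{(\Sigma,G_{congr},A)}$. It is skew-symmetric in $a,b$. It is symmetric in $b,c$, as we see by taking $u=p_ce_b-p_be_c$ (Lemma \ref{lem.pf}). So $\tau=0$ by Lemma \ref{lem.braid}. The matrices $E_{ba}-E_{ab}$ generate $\Sigma$, hence every $p_c$ lies in $\fa_{congr}(A)$.

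For the upper bound, fix $f\in\fa_{congr}(A)$ and an index $l$. View $\det$ as a polynomial in $m^2$ independent variables and put
\[
\tau(a,b,c)=f\cdot\frac{\partial^2\det}{\partial x_{al}\,\partial x_{bc}}(A)\ \in R/I_{m-1}(A).
\]
For $c=l$ the derivative is zero. For $c\ne l$ it is the determinant of $A$ with the columns $l,c$ replaced by $e_a,e_b$. So $\tau$ is skew-symmetric in $a,b$. It is symmetric in $b,c$ by \eqref{eq.test}, applied to the minor $\pm\partial\det/\partial x_{al}$ of size $m-1$. Hence $\tau=0$. Every minor of $A$ of size $m-2$ is, up to sign, such a second derivative for some $l$. Thus $fI_{m-2}(A)\subseteq I_{m-1}(A)$. \qed

\subsubsection{The case of equality, and counterexamples}

\begin{Corollary}
If $A$ is square and $\det A$ is a non-zero-divisor, then
\[
\fa_{lr}(A)=\ac(A)=I_m(A):I_{m-1}(A).
\]
In the situation of Theorem \ref{thm.congr}(2), this ideal also equals $\fa_{congr}(A)$.
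\end{Corollary}
\begin{proof}
The lower and upper bounds coincide, as is well known. Indeed, if $f\in I_m(A):I_{m-1}(A)$ then $f\adj(A)=\det(A)C$ for some $C$. Multiplying by $A$ and cancelling $\det A$ gives $AC=f\one$.
\end{proof}

\begin{Example}\label{ex.counter}
Let $S$ be the quotient of $\mathbb C[x_1,x_2,y_1,y_2]$ by the ideal
\[
(x_1,x_2)^2+(y_1,y_2)^2+(x_1y_2,\ x_2y_1,\ x_1y_1-x_2y_2),
\]
and let $R=S[[z]]$. This is a complete Noetherian local ring of dimension one, so $\fm^\infty=0$. The element $f=x_1y_1$ is non-zero, as it is not a linear combination of the defining quadrics. We have $x_iy_j=\delta_{ij}f$.
\begin{enumerate}[i.]
\item For $A=(x_1\ \,x_2)$ we get $y_iA=fe_i^t$. So $f\in\fa_l(A)$, although $m<n$.
\item For $A=\left(\begin{smallmatrix}x_1&x_2\\0&0\end{smallmatrix}\right)$ again $f\in\fa_l(A)$, whereas $\ac(A)=0$.
\item Let $J=E_{12}-E_{21}$ and $A=x_1\one+x_2J\in\Sigma=\Mat_{2\times2}(R)$. Then $L_A(y_1B)=2fB$ for symmetric $B$, and $L_A(y_2\one)=2fJ$. So $f\in\fa_{congr}(A)$, although $f\notin\fm^\infty$.
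\end{enumerate}
\end{Example}

\subsection{The upper-block-triangular case and conjugation}

\begin{proof}[Proof of Proposition \ref{prop.up}]
1. As $V$ runs over the upper-block-triangular matrices, the columns of $AV$ vary independently. Those in the $q$-th block run over $\im(A_{[q]})$, extended by zeros. Hence $T^1_{(\Sigma,G_r^{up},A)}\cong\bigoplus_q\coker(A_{[q]})^{\oplus n_q}$, which gives the equality. The exact sequence
\[
\coker(A_{[q-1]})\to\coker(A_{[q]})\to\coker(A_{qq})\to0
\]
shows that $\ac(A_{[q-1]})\cdot\ac(A_{qq})\subseteq\ac(A_{[q]})\subseteq\ac(A_{qq})$. The two bounds on $\fa_r^{up}(A)$ follow by induction on $q$.

The $q$-th diagonal block of $UA+AV$ is $U_{qq}A_{qq}+A_{qq}V_{qq}$. Therefore $\fa_r^{up}(A)\subseteq\fa_{lr}^{up}(A)\subseteq\fa_{lr}(A_{qq})$. Now apply Theorem \ref{thm.main}(3) to $A_{qq}$ or to its transpose.

2. If $fE_{11}=UA-AU$, then taking traces gives $f=0$.
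\end{proof}

\begin{thebibliography}{99}

\bibitem[B.K.]{BK} G. Belitskii, D. Kerner, \emph{Finite determinacy of matrices over local rings. Tangent modules to the miniversal deformation for $R$-linear group actions}, arXiv:1501.07168.

\bibitem[B.K.II]{BK2} G. Belitskii, D. Kerner, \emph{Finite determinacy of matrices over local rings. II. Tangent modules to the miniversal deformations for group-actions involving the ring automorphisms}, arXiv:1604.06247.

\bibitem[Buchsbaum-Eisenbud]{BE} D.A. Buchsbaum, D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem[Eisenbud]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

\bibitem[Goryunov-Mond]{GM} V. Goryunov, D. Mond, \emph{Tjurina and Milnor numbers of matrix singularities}, J. London Math. Soc. (2) 72 (2005), 205--224.

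\bibitem[Greuel-Pham]{GP} G.-M. Greuel, T.H. Pham, \emph{Finite determinacy of matrices and ideals}, arXiv:1708.02442.

\bibitem[Gulliksen-Neg{\aa}rd]{GN} T.H. Gulliksen, O.G. Neg\aa rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris S\'er. A 274 (1972), 16--18.

\bibitem[Huneke-Swanson]{HS} C. Huneke, I. Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

\bibitem[Iacono-Manetti]{IM} D. Iacono, M. Manetti, \emph{On deformations of pairs (manifold, coherent sheaf)}, arXiv:1707.06612.

\bibitem[Kerner]{Ker} D. Kerner, \emph{Group actions on matrices over local rings. Annihilators of $T^1$-modules for the groups $\mathcal G_{lr}$, $\mathcal G_{congr}$}, arXiv:1904.10790.

\bibitem[Svoray]{Sv} Y. Svoray, \emph{Determinacy and modality in positive characteristic}, arXiv:2610.07092.

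\end{thebibliography}
\end{document}
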